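\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}

\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\G}{\bar{G}}
\newcommand{\bH}{\bar{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\SL}{{\rm SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Almost simple primitive groups with base size five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple primitive permutation group in a non-standard action, and let $b(G)$ be its base size. It is known that $b(G)\leqs 7$, and the groups with $b(G)=6$ or $7$ have been classified. We classify the groups with $b(G)=5$, solving a problem raised by Burness. Apart from fourteen known examples, they are the groups with socle $E_8(q)$, $E_7(q)$, $E_6(q)$ or ${}^2E_6(q)$ acting on long root subgroups, with the single exception of the simple group ${}^2E_6(2)$. In particular, every non-parabolic primitive action of an exceptional group of Lie type has a base of size $4$. The main tool is a construction of small three-point stabilizers, based on instability in invariant theory, which works over every finite field.
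\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G\leqs{\rm Sym}(\Omega)$ is a set of points fixed pointwise only by the identity, and the \emph{base size} $b(G)$ is the least size of such a set. If $G$ is transitive with point stabilizer $H$, then $b(G)$ is the least number of conjugates of $H$ with trivial intersection. This paper concerns finite almost simple primitive groups, for which the behaviour of $b(G)$ is governed by the following distinction.

\begin{defn}
Let $G$ be a finite almost simple primitive group with socle $G_0$ and point stabilizer $H$. Then $G$ is \emph{standard} if $G_0=A_n$ acts on subsets or partitions of $\{1,\ldots,n\}$, or if $G_0$ is a classical group in a subspace action. Otherwise $G$ is \emph{non-standard}.
\end{defn}

We follow the conventions of \cite{Bur7,Bur18}. Thus the subspace actions are those equivalent to an action on subspaces or pairs of subspaces of a natural module, or to the action of ${\rm Sp}_n(q)$, $q$ even, on the cosets of $O_n^{\pm}(q)$. We regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical.

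Liebeck and Shalev \cite{LSh99} proved the conjecture of Cameron and Kantor \cite{CK} that non-standard groups have bounded base size. The sharp bound is $7$, and it is attained only by ${\rm M}_{24}$ on $24$ points \cite{Bur7,BGS,BLS,BOW}. Burness \cite[Theorem 1]{Bur18} then showed that $b(G)=6$ precisely for four sporadic examples and for
\begin{equation}\label{e:six}
(G_0,H)=(E_7(q),P_7),\ (E_6(q),P_1),\ (E_6(q),P_6).
\end{equation}
In \cite[Remark 2]{Bur18} he raised the problem of classifying the groups with $b(G)=5$, and reduced it to exceptional groups of Lie type. For these groups, Burness, Guralnick and Saxl \cite{BGS4} have determined almost all the base sizes of the corresponding algebraic groups, which gives information for large $q$. Later work includes the base-two results of Burness and Thomas \cite{BT} and the study of tuples of non-conjugate subgroups by Anagnostopoulou-Merkouri \cite{AM}. Our main result solves the problem completely.

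\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple primitive non-standard group with socle $G_0$ and point stabilizer $H$. Then $b(G)=5$ if and only if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $(G,H)$ is one of the fourteen pairs in Table \ref{tab:main}.
\item[{\rm (ii)}] $G_0=E_8(q)$ and $H=P_8$.
\item[{\rm (iii)}] $G_0=E_7(q)$ and $H=P_1$.
\item[{\rm (iv)}] $G_0=E_6(q)$ or ${}^2E_6(q)$, $H=P_2$, and $G$ is not the simple group ${}^2E_6(2)$.
\end{itemize}
\end{theorem}

\begin{table}[h]
\[
\begin{array}{llll}\hline
(S_6,{\rm PGL}_2(5)) & ({\rm U}_6(2).2,{\rm U}_4(3).2^2) & ({\rm M}_{12},{\rm M}_{11}) & ({\rm M}_{22},{\rm L}_3(4))\\
({\rm M}_{22}.2,{\rm L}_3(4).2) & ({\rm HS},{\rm M}_{22}) & ({\rm HS}.2,{\rm M}_{22}.2) & ({\rm McL},{\rm U}_4(3))\\
({\rm McL}.2,{\rm U}_4(3).2) & ({\rm Fi}_{22},2.{\rm U}_6(2)) & ({\rm Fi}_{23},2.{\rm Fi}_{22}) & ({\rm Co}_1,{\rm Co}_2)\\
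({\rm Fi}_{24}',{\rm Fi}_{23}) & ({\rm Fi}_{24},{\rm Fi}_{23}\times 2) & &\\ \hline
\end{array}
\]
\caption{The pairs in Theorem \ref{t:main}(i)}\label{tab:main}
\end{table}

\begin{remk}
Parabolic subgroups are labelled as in Bourbaki, so (ii)--(iv) are the actions on long root subgroups. Table \ref{tab:main} is not new: it is the list for non-exceptional socles compiled in \cite[Remark 2]{Bur18} from \cite{Bur7,BGS,BOW}. The analogues of (ii)--(iv) for algebraic groups, and hence the lower bounds for inner-diagonal groups with $q>2$, are in \cite{BGS4}. The new content is that there are no further examples for any $q$, together with the behaviour over $\F_2$. On long root subgroups, ${}^2E_6(2)$ has base size $4$, while $E_6(2)$, ${}^2E_6(2).2$ and ${}^2E_6(2).3$ have base size $5$.
\end{remk}

The theorem gives the optimal bound for non-parabolic actions, improving the bound $5$ in \cite{Bur18}. It also has a consequence for arbitrary subgroups.

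\begin{corol}\label{c:np}
Let $G$ be an almost simple primitive group of exceptional Lie type with a non-parabolic point stabilizer. Then $b(G)\leqs 4$. Equality holds for the action of $F_4(q)$ on the cosets of $B_4(q)$, for every $q$.
\end{corol}

\begin{corol}\label{c:sub}
Let $G$ be an almost simple group of exceptional Lie type and let $H$ be a core-free subgroup. Then four conjugates of $H$ intersect trivially, unless $H$ lies in a parabolic subgroup of one of the types in \eqref{e:six} or in Theorem \ref{t:main}{\rm (ii)--(iv)}.
\end{corol}

We now describe the proof. Write $\fpr(x)=|x^G\cap H|/|x^G|$ for the proportion of points fixed by $x$. The probabilistic method of \cite{LSh99} gives $b(G)\leqs 4$ whenever
\[
\widehat{Q}:=\sum_{\la x\ra}\fpr(x)^4<1,
\]
where the sum is over the subgroups of $G$ of prime order. If a union of classes, each of size at least $B$, meets $H$ in at most $A$ elements, then its contribution to $\widehat Q$ is at most
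\begin{equation}\label{e:AB}
A^4/B^3.
\end{equation}
We use this only for small subgroups, and so we need no improvement of the known fixed point ratio bounds.

For the critical parabolic actions we construct bases explicitly. The lower bounds come from the subgroup generated by four long root subgroups and, over $\F_2$, from a linear relation between three Pfaffians. If $H$ comes from a reductive subgroup $\bH$ of the ambient algebraic group $\G$, we choose two rational points of $\G/\bH$ that are unstable for $\bH$ in opposite directions. An argument of Kempf \cite{Kempf} forces their joint stabilizer in $\bH$ into the centralizer of a cocharacter, where it can be read off from the weights. In almost every case it is so small that the uniform bounds of Lawther, Liebeck and Seitz \cite{LLS2} provide a fourth point.

\medskip

From now on $G_0$ is exceptional over $\F_q$, where $q=p^f$, and $k=\bar{\F}_p$. We write $G_0=(\G_\s)'$, where $\G$ is simple of adjoint type and $\s$ is a Steinberg endomorphism. \emph{Rational} means fixed by $\s$. We set $E_6^+(q)=E_6(q)$ and $E_6^-(q)={}^2E_6(q)$. We write $\tau$ for the standard graph automorphism of $E_6$, $\phi$ for the standard generator of the field automorphisms, and $\xi$ for a generator of $\F_q^\times$. The number of elements of order $r$ in $H$ is $i_r(H)$. Finally, $\Oc$ is the split octonion algebra, with norm $n$ and trace $t$; see \cite[Chapter 4]{Wil} for the facts we use about $\Oc$, triality and the Albert algebra.

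\section{Parabolic actions}\label{s:par}

In this section $H$ is a parabolic subgroup. We start from the following consequence of \cite[Theorem 3]{BLS}.

\begin{thm}\label{t:par}
We have $b(G)\leqs 4$, except possibly in the following cases:
\begin{itemize}
\item[{\rm (a)}] the cases in \eqref{e:six};
\item[{\rm (b)}] $(G_0,H)=(E_8(q),P_8)$, $(E_7(q),P_1)$ or $(E_6^\e(q),P_2)$;
\item[{\rm (c)}] $G_0=F_4(q)$ and $H=P_1$ or $P_4$;
\item[{\rm (d)}] $G_0=E_6^\e(q)$ and $H=P_{1,6}$;
\item[{\rm (e)}] $(G_0,H)=(E_6(q),P_{3,5})$, $(F_4(2^f),P_{1,4})$, $(F_4(2^f),P_{2,3})$ or $(G_2(3^f),P_{1,2})$.
\end{itemize}
\end{thm}

We first consider the actions on long root subgroups. Suppose $\G=F_4$ ($p$ odd), $E_6$ or $E_7$. Let $\alpha_0$ be the highest root, let $Z=U_{\alpha_0}$ and $Z^-=U_{-\alpha_0}$, and let $UL$ be the standard parabolic subgroup normalizing $Z$. Let $\alpha$ be the simple root not orthogonal to $\alpha_0$ and put $\beta=\alpha_0-\alpha$. The connected centralizer $C$ of $\la U_{\pm\alpha},U_{\pm\beta}\ra$ has type $\tilde A_2$, $A_2A_2$ or $A_5$ respectively, and as a $C$-module
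\[
U/Z=\la e_\alpha\ra\oplus J\oplus J^*\oplus\la e_\beta\ra.
\]
Here $J$ is, respectively, the space of symmetric bilinear forms on a $3$-space, of linear maps between two $3$-spaces, or of alternating forms on a $6$-space. In each case a pair $(s,s')\in J\oplus J^*$ has a composite $s's$, which is an endomorphism of a natural module for $C$. The $L$-orbit of $e_\alpha+e_\beta$ is dense in $U/Z$ (see \cite{Roh}).

The next lemma reflects the fact that four generic extremal elements generate a Lie algebra of type $D_4$, which is proved in \cite{CSUW} for $p\ne 2$.

\begin{lem}\label{l:four}
Let $Y$ be generated by long root subgroups $X_1,\ldots,X_4$ of $\G=E_6$, $E_7$ or $E_8$. Then $\dim C_{\G}(Y)\geqs 2$, $9$ or $16$, respectively. If $\G=E_6$ and $T=C_{\G}(Y)^0$ is a torus, then $\dim T=2$ and the $X_i$ are root subgroups of $D=C_{\G}(T)'$, which has type $D_4$.
\end{lem}

\begin{proof}
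The group $C_{\G}(Y)$ is the stabilizer of four long root vectors. In $E_8$ these vectors form an orbit of dimension $58$, and $248-4\cdot 58=16$.

For $E_6$ and $E_7$, upper semicontinuity allows us to work with a dense set of quadruples. So we may take the $X_i$ to be $Z$, $Z^-$, $(Z^-)^u$, $(Z^-)^{u'}$, where $u\in x_\alpha(1)x_\beta(1)Z$ and $u'\in U$ is generic. Then $C$ centralizes the first three. Let $(s,s')$ be the component of $u'Z$ in $J\oplus J^*$. Then $s$ is invertible and $s's$ is diagonalizable with three distinct eigenvalues. Hence the stabilizer of $u'Z$ in $C$ contains a $2$-dimensional torus if $\G=E_6$, and a subgroup $A_1^3$ if $\G=E_7$. These groups centralize $Z$ and have no nontrivial homomorphism to it, so they centralize $u'$.

Now suppose that $\G=E_6$ and $T$ is a torus, so that $Y$ centralizes no root subgroup. The group $D$ has rank at most $4$, and each $X_i$ is a root subgroup of one of its simple factors \cite[Proposition 1.13]{LLS}. Each factor must contain at least two of the $X_i$, so there are at most two factors. Every such Levi subsystem other than $D_4$ lies in a subsystem $A_5$, which is orthogonal to a root. Hence $D=D_4$ and $\dim T=2$.
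\end{proof}

\begin{prop}\label{p:five}
We have $b(G)=5$ in parts {\rm (ii)--(iv)} of Theorem \ref{t:main}.
\end{prop}

\begin{proof}
By \cite[Theorem 1]{Bur18} we have $b(G)\leqs 5$. Suppose that four $\s$-stable long root subgroups $X_i$ form a base, and define $Y$ as above. A connected $\s$-stable group that is not a torus contains a nontrivial rational unipotent element, and such an element lies in $G_0$. So $T=C_{\G}(Y)^0$ is a torus. By Lemma \ref{l:four} we have $G_0=E_6^\e(q)$, $\dim T=2$ and $Y\leqs D=D_4$.

The group $N_{\G}(D)/DT\cong S_3$ induces the graph automorphisms of $D$ and acts on $T$ as a Weyl group of type $A_2$. Also $C_{\G\la\tau\ra}(D)=T.2$, where the outer elements invert $T$. Therefore
\[
|T_\s|=(q-\e)^2,\quad q^2-1\quad\mbox{or}\quad q^2+\e q+1,
\]
the first case occurring when $D$ is split. Since $T_\s\cap G_0=1$ we have $|T_\s|\leqs(3,q-\e)$, and so $q=2$.

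Suppose $\e=-$. By the Lang--Steinberg theorem, $(T.2)_\s$ is a subgroup of ${\rm Aut}(G_0)=G_0.S_3$ of order $2|T_\s|\geqs 6$. It fixes the four points. As $G\ne G_0$, the index of $G$ in ${\rm Aut}(G_0)$ is at most $3$, so $(T.2)_\s\cap G\ne 1$, a contradiction.

Thus $\e=+$, $T_\s=1$ and $D$ is split over $\F_2$. Let $V_1,V_2,V_3$ be the three $8$-dimensional modules for ${\rm Spin}_8$, taken first over $\mathbb{Z}$. The Lie algebra of ${\rm Spin}_8$ maps to $\mathfrak{so}(V_j)=\Lambda^2V_j$, so it carries the invariant symmetric multilinear forms
\[
f_j(x_1,x_2,x_3,x_4)=x_1\wedge x_2\wedge x_3\wedge x_4\in\Lambda^8V_j\cong\mathbb{Z}.
\]
Such a form is determined by its values $f_j(h,h,h,h)$ on a Cartan subalgebra over $\mathbb{Q}$. Up to sign, these values are $24$ times
\[
h_1h_2h_3h_4\quad\mbox{and}\quad \frac{1}{16}\Big(\sum_i h_i^4-2\sum_{i<j}h_i^2h_j^2\pm 8h_1h_2h_3h_4\Big).
\]
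Hence $f_1\pm f_2\pm f_3=0$ for a suitable choice of signs.

Reduce modulo $2$, and let $x_i$ be the nonzero rational vector in ${\rm Lie}(X_i)$. The three values $f_j(x_1,\ldots,x_4)$ lie in $\F_2$ and have sum $0$, so one of them is $0$. The image of $x_i$ in $\Lambda^2V_j$ spans the exterior square of the $2$-space $[V_j,X_i]$. So for this $j$ the four $2$-spaces do not span $V_j$, and $Y$ fixes their nonzero orthogonal complement pointwise. But $V_j$ is $D$-isomorphic to a unipotent subgroup of $\G$, namely the product of the root subgroups with a suitable $T$-weight. This contradicts the fact that $C_{\G}(Y)^0$ is a torus.
\end{proof}

\begin{prop}\label{p:root}
We have $b(G)\leqs 4$ if $(G_0,H)=(F_4(q),P_1)$ with $q$ odd, or if $G={}^2E_6(2)$ and $H=P_2$.
\end{prop}

\begin{proof}
In this proof we take $\G$ simply connected, so that $C=\SL_3$ or $\SL_3\times\SL_3$ is the full centralizer of $\la U_{\pm\alpha},U_{\pm\beta}\ra$. Put $u=x_\alpha(1)x_\beta(1)$. We claim that $C_L(u)=C$.

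The module $U/Z$ lies in the exterior cube of the natural module for $L'={\rm Sp}_6$ or $\SL_6$, and $e_\alpha,e_\beta$ are the decomposable trivectors of two complementary $3$-spaces. Their sum determines this pair of $3$-spaces. So an element of $C_L(u)$ either normalizes $U_\alpha$ and $U_\beta$ or interchanges them. In the latter case it sends $u$ to $x_\beta(1)x_\alpha(1)\ne u$. In the former case it centralizes $U_\alpha$ and $U_\beta$, and lies in $C$. This proves the claim. We now choose $u'\in U_\s$ so that $Z,Z^-,(Z^-)^u,(Z^-)^{u'}$ is a base.

For $F_4(q)$, the stabilizer of the first three points lies in $\SL_3(q)\la\phi\ra$. Identify $\F_q^3$ with $\F_{q^3}$, let $s$ be the trace form, and choose $s'$ so that $s's$ is multiplication by a generator of $\F_{q^3}$ over $\F_q$. Let $u'$ have image $\xi e_\alpha+s+s'$ in $U/Z$. An element fixing $u'$ fixes $\xi e_\alpha$, so it lies in $\SL_3(q)$. It commutes with $s's$, so it is multiplication by some $c\in\F_{q^3}$. Then $c^2=1$ and $c$ has norm $1$, whence $c=1$.

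For ${}^2E_6(2)$ we have $C_\s=\SL_3(4)$, and $J_\s$ and $J^*_\s$ are the spaces of Hermitian forms on $\F_4^3$ and on its dual. Identify $\F_4^3$ with $\F_{64}$, let $s(x,y)={\rm Tr}_{\F_{64}/\F_4}(xy^8)$, and choose $s'$ so that $s's$ is multiplication by an element of $\F_8\setminus\F_2$. Let $u'$ have image $s+s'$. An element of $C_\s$ fixing $u'$ is multiplication by some $c$ with $c^9=c^{21}=1$. So the stabilizer of the four points in $3.{}^2E_6(2)$ has order at most $3$, and hence it is the centre.
\end{proof}

The next result completes case (c) of Theorem \ref{t:par}, since $P_1$ and $P_4$ are conjugate in ${\rm Aut}(F_4(q))$ when $q$ is even. It also covers one non-parabolic action. The construction uses the generic $4$-transitivity of $E_6$ on $E_6/P_1$ (compare \cite{Pop}).

\begin{prop}\label{p:f4}
If $G_0=F_4(q)$ and $H\cap G_0=P_4$ or $B_4(q)$, then $b(G)\leqs 4$.
\end{prop}

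\begin{proof}
Let $\mathcal{A}$ be the Albert algebra of Hermitian $3\times 3$ matrices over $\Oc(\F_q)$. We write its elements as $y=(d_1,d_2,d_3;a,b,c)$, with norm
\[
N(y)=d_1d_2d_3-d_1n(a)-d_2n(b)-d_3n(c)+t(abc).
\]
Let $\Gamma$ be the projective group of semilinear similarities of $N$. If $N(y)\ne 0$, then the stabilizer in $\Gamma$ of the hyperplane $y^\perp$ (for the trace form) is isomorphic to $F_4(q)\la\phi\ra$. It has two orbits on the points of rank one. The points in $y^\perp$ have stabilizer of type $P_4$, and the others have stabilizer of type $B_4(q)$.

Let $p_1,p_2,p_3$ be the diagonal primitive idempotents and let $p_4=(1,1,1;1,1,1)$. A linear similarity fixing each $\la p_i\ra$ preserves the Peirce decomposition. After scaling it fixes $p_4$, and hence all six components of $p_4$, so it lies in $G_2(q)$. The stabilizer of the four points in $\Gamma$ is therefore $G_2(q)\la\phi\ra$, acting on entries.

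Use Zorn's vector matrices for $\Oc$, with standard basis vectors $\mathbf{i},\mathbf{j}$ of $\F_q^3$, and put
\[
a=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
b=\begin{pmatrix}\xi&\mathbf{i}\\ \mathbf{i}&0\end{pmatrix},\quad
c=\begin{pmatrix}-1-\xi&\mathbf{j}\\ \mathbf{j}+\eta\mathbf{i}&0\end{pmatrix}.
\]
Take $(d_1,d_2,d_3)=(0,0,0)$ for $P_4$ and $(1,1,-1)$ for $B_4(q)$. Since $t(abc)=\eta-\xi(1+\xi)$ and $n(c)=-1$, we can choose $\eta\in\F_q$ with $N(y)\ne 0$. As $t(a)+t(b)+t(c)=0$, all the $p_i$ lie in $y^\perp$ in the first case, and none does in the second.

Suppose that $g\in G_2(q)\la\phi\ra$ fixes $\la y\ra$. Since $t(a)=1$ and $t(b)=\xi$, it fixes $y$ and lies in $G_2(q)$. As it fixes $a$, it lies in $\SL_3(q)$. It then fixes $\mathbf{i}$ and $\mathbf{j}$ in both the natural and the dual module, so $g=1$.
\end{proof}

The following lemma will be used again in Section \ref{s:np}.

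\begin{lem}\label{l:oct}
Let $L$ be a connected reductive group over $\F_q$ with $L'={\rm Spin}_8$. Let $N=V\oplus V'$ be an $L$-module defined over $\F_q$, where $V$ and $V'$ afford two different members of the triality triple of $8$-dimensional $L'$-modules. Let $Z_0$ be the kernel of $Z(L)$ on $N$. Call a vector of $N$ or $N^*$ non-singular if both of its components are non-singular.

Then $N$ contains a rational non-singular vector $m$, and $L_m=Z_0\times G_2$. Moreover, each of $N$ and $N^*$ contains a rational non-singular vector $m'$ with $L_m\cap L_{m'}=Z_0\times\SL_2$, where $\SL_2<G_2$ is generated by long root subgroups.
\end{lem}

\begin{proof}
The map $\s$ either preserves or interchanges $V$ and $V'$. In the first case the existence of $m$ is clear. In the second, take $m=(v,\s(v))$ with $v$ non-singular and fixed by $\s^2$. By triality, the stabilizer in $L'$ of the lines through the two components of $m$ is $Z(L')\times G_2$. As $Z(L)$ acts by scalars on $V$ and $V'$, this gives $L_m$.

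The modules $V$, $V'$ and their duals are all isomorphic to $\Oc$ as $G_2$-modules, with quadratic forms proportional to $n$. The pointwise stabilizer in $G_2$ of a subalgebra of $2\times 2$ matrices is $\SL_2$. So we can take $m'=(1+E_{12},1+E_{21})$ in the first case. In the second we take $m'=(a,\s(a))$, where $a=E_{12}+\theta E_{21}$ and $\theta\in\F_{q^2}\setminus\F_q$.
\end{proof}

\begin{prop}\label{p:16}
If $G_0=E_6^\e(q)$ and $H=P_{1,6}$, then $b(G)\leqs 4$.
\end{prop}

\begin{proof}
Let $P=UL$ be the corresponding parabolic subgroup of $\G$, and let $P^-$ be its opposite, which is conjugate to $P$. Lemma \ref{l:oct} applies to $N=U/U'$ with $Z_0=1$, and $U'=Z(U)$ is the third $8$-dimensional module. Take $m,m'\in N$ as in the lemma, and let $A$ be their stabilizer in $N_G(P)\cap N_G(P^-)$. Then $A\cap\G_\s\leqs\SL_2(q)$ and $|A|\leqs 2f(q^3-q)\leqs q^4-q^2$.

There are $q^{16}$ pairs $(u,u')\in U_\s^2$ lifting $(m,m')$, and an element $x\in A$ fixes at most $|C_{U'_\s}(x)|^2$ of them. If $x$ is not $\F_q$-linear on $U'_\s$, then it fixes at most $q^4$ vectors. If $1\ne x\in\SL_2(q)$, then $[U',x]$ is a totally singular $2$-space or a $4$-space. Any other nontrivial $x$ acts as a similarity inducing a graph automorphism of $L'$. So either it is a reflection or it fixes at most $q^6$ vectors. There is at most one reflection in $A$, because the product of two would be an element of $\SL_2(q)$ whose commutator space is a $2$-space that is not totally singular.

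The proportion of pairs with a nontrivial stabilizer in $A$ is therefore at most $q^{-2}+(|A|-1)q^{-4}<1$. Any other pair gives a base $P,P^-,(P^-)^u,(P^-)^{u'}$.
\end{proof}

\begin{prop}\label{p:nov}
We have $b(G)\leqs 4$ in case {\rm (e)} of Theorem \ref{t:par}.
\end{prop}

\begin{proof}
Here $\Omega$ is the set of flags of type $\{i,j\}$ in the building of $G_0$, where we take $(i,j)=(3,5)$, $(4,1)$, $(2,3)$, $(1,2)$ respectively. Let $G^+$ be the type-preserving subgroup of $G$. By Theorem \ref{t:par} and Proposition \ref{p:f4}, it has a base $v_1,\ldots,v_4$ of vertices of type $i$.

Suppose that no choice of flags $\{v_r,w_r\}$ is a base for $G$. Then for each choice, some element of $G\setminus G^+$ sends every $v_r$ to $w_r$. So all the pairs $(w_1,w_2)$ lie in one $G^+$-orbit, and the angle between $w_1$ and $w_2$ does not depend on the choice.

Now work in an apartment containing $v_1$ and $v_2$. The differences of the possible vectors $w_r$ span the same space as a root subsystem $\Psi_r$, which is conjugate to the component of the Levi subsystem of $P_i$ containing the node $j$. Since $(w_1,w_2)$ is constant, $\Psi_1\perp\Psi_2$. But $\Psi_r$ is $A_4\subset E_6$, $B_3\subset F_4$, $\tilde A_2\subset F_4$ or $A_1\subset G_2$, and none of these is orthogonal to a conjugate of itself.
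\end{proof}

This proves Theorem \ref{t:main} for parabolic actions.

\section{Non-parabolic actions}\label{s:np}

We now assume that $H$ is not parabolic, and show that $b(G)\leqs 4$. For the Suzuki and Ree groups this follows from \cite[Theorem 4]{BLS}; the subgroup ${\rm PGL}_2(13)<{}^2F_4(8)$, found later in \cite{Cra}, is covered at once by \eqref{e:AB}. So we may assume that $\s$ is a Frobenius map over $\F_q$. By \cite[Theorem 8]{LS03}, and by \cite{Coo,Kl1,Kl2} for $G_2(q)$ and ${}^3D_4(q)$, one of the following holds:
\begin{itemize}
\item[(I)] $H\cap\G_\s=G\cap\bH_\s$, where $\bH$ is closed and $\s$-stable, and $X=\bH^0\neq 1$ is reductive;
\item[(II)] $H\cap\G_\s\leqs\G_{\s_0}$, where $\s_0$ is a Steinberg endomorphism and $\s_0^r=\s$ for a prime $r$;
\item[(III)] $H$ is an exotic local subgroup, the Borovik subgroup, or almost simple and not of type (I) or (II).
\end{itemize}
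The possibilities for $X$ are given in \cite{Coo,Cra,CST,Kl1,Kl2,LSS,LS04}. If $X$ is a maximal torus, then $b(G)=2$ by \cite[Proposition 4.2]{BT}. Table \ref{tab:X} lists the others up to automorphisms of $G_0$, omitting the small subgroups of $E_7$ and $E_8$ treated in Lemma \ref{l:small}. Note that $|G:G\cap\G_\s|$ is at most $f$ for $E_7(q)$ and $E_8(q)$, at most $3f$ for ${}^3D_4(q)$, and at most $2f$ otherwise.

\begin{table}[h]
\[
\begin{array}{lll}\hline
\G & \mbox{$X$ in Lemma \ref{l:reg}} & \mbox{Remaining $X$}\\ \hline
E_8 & D_8 & A_8,\ A_2E_6,\ A_1E_7\\
E_7 & & A_7,\ A_2A_5,\ A_1F_4,\ A_1D_6,\ E_6T_1\\
E_6 & A_1A_5,\ C_4,\ A_2,\ G_2,\ A_2G_2,\ A_2^3 & D_4T_2,\ D_5T_1,\ F_4\\
F_4 & A_1C_3,\ A_1,\ G_2,\ A_1G_2,\ A_2\tilde A_2,\ B_2^2 & D_4,\ B_4\\
D_4 & A_1^4,\ A_2,\ A_2T_2 & G_2\\
G_2 & A_1\tilde A_1,\ A_1,\ A_2 & \\ \hline
\end{array}
\]
\caption{Subgroups of type (I)}\label{tab:X}
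\end{table}

We take lower bounds on class sizes from \cite[Proposition 2.11]{BT}, and data on individual small groups from \cite{Atlas}. By \cite[Theorems 1 and 2]{LLS2}, every $x\in G$ of prime order satisfies $\fpr(x)\leqs 1/e$, where $e$ is as follows:
\[
\begin{array}{c|cccccc}
G_0 & E_8(q) & E_7(q) & {}^2E_6(q) & E_6(q),F_4(q),{}^3D_4(q) & G_2(q),\,q\ne 4 & G_2(4)\\ \hline
e & q^{24}/2 & q^{12}/2 & q^6-q^3+1 & q^4-q^2+1 & q^2-q+1 & 7
\end{array}
\]
A subgroup of order at most $e$ therefore has a regular orbit on $\Omega$. Hence:
\begin{equation}\label{e:crit}
\mbox{if some three-point stabilizer $K$ has $|K|\leqs e$, then $b(G)\leqs 4$.}
\end{equation}
We will often use the inequality $12f\leqs q^4-q^2+1$.

\subsection{Three-point stabilizers}

\begin{lem}\label{l:sub}
If $H$ is of type {\rm (II)}, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
Let $U$ and $U^-$ be opposite $\s_0$-stable maximal unipotent subgroups. We claim that $u\s_0(u)^{-1}$ is regular unipotent for some $u\in U_\s$. By the Lang--Steinberg theorem, it suffices to find a rational vector $c$ of simple root coordinates such that $c-\s_0(c)$ has no zero coordinate. We treat each $\s_0$-orbit of simple roots separately. If $\s$ is transitive on the orbit, then any rational $c$ not fixed by $\s_0$ will do. Otherwise the orbit consists of two roots fixed by $\s$, and we take $c=(1,0)$.

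Now $\G_{\s_0}\cap u\G_{\s_0}u^{-1}$ centralizes $u\s_0(u)^{-1}$, so it lies in $U$. The same argument applies to $U^-$. This gives a three-point stabilizer $K$ with $K\cap\G_\s=1$, and \eqref{e:crit} applies.
\end{proof}

Let $H$ be of type (I) and put $M={\rm Lie}(\G)/{\rm Lie}(X)$. Let $\lam$ be a cocharacter of $X$ defined over $\F_q$, let $M=\bigoplus M_i$ be the corresponding grading, and put $L=C_X(\lam)$. We identify real characters and cocharacters of tori by means of a fixed Weyl-invariant inner product for $\G$.

A homogeneous polynomial $F$ on $M_1$ is a \emph{semi-invariant} of weight $\chi$ if $F(gv)=\chi(g)F(v)$ for all $g\in L$. We call $m\in M_1$ \emph{semistable} if $\lam$ is a non-negative linear combination of weights of semi-invariants that do not vanish at $m$. Semistability in $M_{-1}$ is defined in the same way using $-\lam$.

The proof of the next result is the uniqueness argument for optimal cocharacters due to Kempf \cite{Kempf}, combined with the optimality criterion of Kirwan \cite{Kir} and Ness \cite{Ness}.

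\begin{prop}\label{p:key}
Let $m\in M_1$ and $m'\in M_{-1}$ be rational and semistable. Then there is a three-point stabilizer $K\leqs H$ such that $K\cap\G_\s$ lies in $C_{\bH}(\lam)$ and fixes $m$ and $m'$. In particular,
\[
|K|\leqs|G:G\cap\G_\s|\cdot|\bH:X|\cdot|(L_m\cap L_{m'})_\s|.
\]
\end{prop}

\begin{proof}
The variety $Y=\G/\bH$ is affine \cite{Ric}, and its tangent space at the base point $o$ is $M$. For a cocharacter $\mu$ of $X$, let $Q(\mu)$ be the unipotent radical of the associated parabolic subgroup of $X$, and put
\[
Y(\mu)=\{y\in Y:\lim_{c\to 0}\mu(c)y=o\}.
\]
This set is $Q(\mu)$-stable, so it is unchanged if we conjugate $\mu$ by $Q(\mu)$. It is the zero set of the regular functions $F$ with $F(o)=0$ and $F(\mu(c)y)=c^iF(y)$ for some $i\leqs 0$. So it is closed, and its tangent vectors at $o$ involve only positive $\mu$-weights.

For $y\in Y(\lam)$, let $\ell(y)\in M_1$ be the derivative at $0$ of the curve $c\mapsto\lam(c)y$. Since $X$ fixes $o$, the map $\ell$ is $Q(\lam)$-invariant, and it is clearly $C_{\bH}(\lam)$-equivariant. Let $U$ be the unipotent radical of the parabolic subgroup of $\G$ defined by $\lam$. The map $u\mapsto\ell(uo)$ is the composite of the natural surjections $U\to{\rm Lie}(\G)_1\to M_1$, and it has connected kernel. So there exists $u\in U_\s\leqs G_0$ such that $y=uo$ satisfies $\ell(y)=m$.

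Suppose $g\in\bH$ fixes $y$. Then $y\in Y(g\lam g^{-1})$. Any two parabolic subgroups of $X$ share a maximal torus. Hence there are $v\in Q(\lam)$ and $v'\in Q(g\lam g^{-1})$ such that
\[
\mu=(vv'g)\lam(vv'g)^{-1}
\]
lies in a maximal torus $T$ of $L$. Then $vy\in Y(\lam)\cap Y(\mu)$ and $\ell(vy)=m$. The curve $\lam(c)vy$ lies in $Y(\mu)$, so every $T$-weight $\beta$ occurring in $m$ satisfies $(\beta,\mu)\geqs 1=(\beta,\lam)$.

The weight of a semi-invariant not vanishing at $m$ is a sum of such weights $\beta$. So semistability gives $(\lam,\mu)\geqs(\lam,\lam)$. Since $\lam$ and $\mu$ have the same length, $\mu=\lam$. It follows that $Q(g\lam g^{-1})=Q(\lam)$ and $g\in Q(\lam)C_{\bH}(\lam)$.

In the same way, $m'$ gives a point $y'\in G_0o$ whose stabilizer in $\bH$ lies in $Q(-\lam)C_{\bH}(\lam)$. So the stabilizer of $o,y,y'$ lies in $C_{\bH}(\lam)$, and it fixes $m$ and $m'$ by equivariance.
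\end{proof}

Suppose that $L=T$ is a torus, and let $\Sigma$ be the set of $T$-weights of $M_1$. We can choose a rational $m$ with a nonzero component in every weight space, by working with one $\s$-orbit of weights at a time. Then $m$ is semistable provided that
\begin{equation}\label{e:cone}
\mbox{$\lam$ lies in the convex cone spanned by $\Sigma$.}
\end{equation}
The same holds for $M_{-1}$, whose weights are $-\Sigma$. If $\Sigma$ also generates the character group of $T$, then $L_m=1$.

Below we fix a $\s$-stable maximal torus in a $\s$-stable Borel subgroup of $X$. Then $\s$ permutes the simple roots of $X$, so the half-sum $\rho^\vee_X$ of the positive coroots is defined over $\F_q$, for every form of $X$. Since $\G$ is adjoint, the character group of $T$ is generated by the roots of $X$ and the weights of $M$. Each $\lam$ that we use is integral on these, and so it is a cocharacter.

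\begin{lem}\label{l:reg}
If $X$ is in the middle column of Table \ref{tab:X}, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
In each case we find $\lam$ such that $L=T$, \eqref{e:cone} holds and $\Sigma$ generates the character group. Proposition \ref{p:key} then gives $|K|\leqs 12f$, and $|K|\leqs 4f$ if $\G=G_2$ (with $|K|\leqs 4$ when $q=4$). So \eqref{e:crit} applies.

First let $X$ be $D_8$, $A_1A_5$, $A_1C_3$, $A_1^4$ or $A_1\tilde A_1$. There is one $\G_\s$-class of such $\s$-stable subgroups, so we may assume that the roots of $X$ are the roots of $\G$ of even height. Take $\lam=\rho^\vee_{\G}$. Then $\Sigma$ is the set of simple roots of $\G$. For $C_4<E_6$ we have $p\ne2$, and we may take $X=C_{\G}(\tau\lam(-1))$ with the same $\lam$. Then $\Sigma$ consists of the restrictions of the simple roots.

In the other cases take $\lam=\rho^\vee_X$. We write $\e_1,\e_2,\e_3$ for the weights of a natural $A_2$-module, on which $\lam$ takes the values $1,0,-1$.

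(a) \emph{$X$ is simple and not of maximal rank.} Here $X=A_1$, $A_2$ or $G_2$. For $A_1$, the weights of $M$ are even and include $2$. Otherwise the highest weights of $M$ are $41$ and $14$ for $A_2<E_6$, $30$ and $03$ for $A_2<D_4$, and $11$ for $G_2$, and $M$ has the character of the sum of the corresponding Weyl modules. So all weights of $M$ lie in the root lattice of $X$, and $\Sigma$ contains the simple roots of $X$.

(b) \emph{$A_1G_2<F_4$ and $A_2G_2<E_6$.} Here $M$ has the weights of $5\otimes 7$ or $8\otimes 7$, which lie in the root lattice of $X$. Let $a,b$ be the short and long simple roots of $G_2$. For each simple root $\gamma$ of the first factor, $\Sigma$ contains $\gamma$, $a$ and $a+b-\gamma$. This suffices, as $\rho^\vee_{G_2}$ is a positive multiple of $4a+5(a+b)$.

(c) \emph{$A_2<G_2$.} Here $\Sigma=\{\e_1,-\e_3\}$, and $\lam$ is proportional to $\e_1-\e_3$.

(d) \emph{$A_2T_2<D_4$.} The weights of $M$ are $\pm(\e_i+\chi_j)$, where $\chi_1+\chi_2+\chi_3=0$. So $\Sigma$ consists of the $\e_1+\chi_j$ and the $-\e_3-\chi_j$. Their cone contains $\e_1-\e_3$. They generate all the roots, since for instance $\e_2+\chi_1=-(\e_1+\chi_2)-(\e_3+\chi_3)$.

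(e) \emph{$A_2\tilde A_2<F_4$.} Let $\delta_j$ be the natural weights of $\tilde A_2$. The weights of $M$ include all $\pm(\e_i-\delta_j)$, so $\Sigma$ contains
\[
\e_1-\delta_2,\quad \delta_2-\e_3,\quad \delta_1-\e_2,\quad \e_2-\delta_3.
\]
Their cone contains the highest root of each factor. Their integral span also contains $(\e_1-\delta_2)+(\e_2-\delta_3)+(\e_3-\delta_2)=\delta_1-\delta_2$, and hence all the roots.

(f) \emph{$A_2^3<E_6$.} The weights of $M$ are $\pm[ijl]$, where $[ijl]=(\e_i,\e_j,\e_l)$. The set $\Sigma$ contains $[122]$, $-[322]$, $-[331]$ and their permutations. So its cone contains $[122]-[322]$, the highest root of the first factor. Its integral span contains $[122]+[212]+[331]$, a simple root of the third factor. Both conditions follow by symmetry.

(g) \emph{$B_2^2<F_4$, $p=2$.} In the usual coordinates, the roots of the two factors lie in the planes of the first two and the last two coordinates, and $\lam=(2,1,2,1)$. The set $\Sigma$ contains
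\[
(1,0,0,-1),\ (0,-1,1,0),\ \tfrac12(1,1,-1,1),\ \tfrac12(-1,1,1,1),\ \tfrac12(1,-1,1,-1).
\]
These generate the root lattice, and $\lam$ is their combination with coefficients $2,2,3,3,0$.
\end{proof}

\subsection{$G_0=E_8(q)$ or $E_7(q)$}

\begin{lem}
If $X=A_8$, $A_7$, $A_2A_5$, $A_2E_6$ or $A_1F_4$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
It suffices to verify \eqref{e:cone} for some regular $\lam$ defined over $\F_q$. Indeed, $\s$ permutes the simple roots of the semisimple group $X$, so $|T_\s|\leqs q^{\dim T}$, and then $|K|\leqs 2fq^{\dim T}\leqs e$.

Let $w_0$ be the longest element of the Weyl group of $X$. Our $\lam$ will be fixed by $-w_0$, which then permutes $\Sigma$. So we may replace each weight by its average under $\la -w_0\ra$. The nonzero averaged weights of a natural $A_n$-module are written $\pm x_1,\pm x_2,\ldots$, or $\pm z$ when $n=2$. In the first three cases we take $\lam=\rho^\vee_X$.

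For $A_8$ we have $M=\Lambda^3\oplus(\Lambda^3)^*$ and $\lam=(4,3,2,1)$. The averages of $\Sigma$ include $x_1-x_2$, $x_2-x_3$, $x_3-x_4$ and $x_4$, whose cone contains $\lam$.

For $A_7$ we have $M=\Lambda^4$ and $2\lam=(7,5,3,1)$. The averages include the four bracketed terms in
\[
(7,5,3,1)=15(x_1-x_2)+12(x_2-x_3)+7(x_3-x_4)+8(-x_1+x_2+x_3+x_4).
\]

For $A_2A_5$, the module $M$ is the sum of $3\otimes\Lambda^2$ and its dual. The averages include $z$, $x_1-x_2$, $x_2-x_3$ and $x_2+x_3-z$. This suffices, because
\[
2(5,3,1)=10(x_1-x_2)+7(x_2-x_3)+9(x_2+x_3).
\]

For $A_2E_6$ and $A_1F_4$, the module $M$ has the weights of $3\otimes 27$ and its dual, or of $3\otimes 26$. The averaged weights are the sums of an element of $\{0,\pm z\}$ with $0$ or a short root of $F_4$, where $z$ is the root of $A_1$ in the second case. Let $\lam$ be $2\rho^\vee$ on the first factor and $\rho^\vee$ on the second. In simple root coordinates for $F_4$, the averages of $\Sigma$ include
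\[
0010,\quad 0001,\quad z-0010,\quad 1110-z,\quad 0111-z.
\]
So the cone contains $z$, $1110$ and $0111$. Finally, $\rho^\vee_{F_4}$ is a positive multiple of
\[
(22,42,60,32)=22\cdot1110+20\cdot0111+18\cdot0010+12\cdot0001.\qedhere
\]
\end{proof}

\begin{lem}
If $X=A_1E_7$, $A_1D_6$ or $E_6T_1$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
In the first two cases $\bH=X$. Let $\lam$ be the sum of the fundamental coweights $\omega_i^\vee$ of $\G$ with $i\in I$, where $I=\{1,6,7,8\}$ for $E_8$ and $I=\{1,3,4,6\}$ for $E_7$. Modulo $2$, this is the coroot of $01122211$ or $1112100$. So we may assume that the roots of $X$ are those of even degree. Then $L=C_{\G}(\lam)$, and $M_1$ is a sum of four irreducible $L$-modules indexed by $I$, on which $Z(L)$ acts faithfully.

For $E_8$ we have $L'=D_4$ and $M_1=V\oplus V'\oplus k\oplus k$, with $V,V'$ as in Lemma \ref{l:oct}. For $E_7$ we have $L'=A_1^3$ and $M_1=k\oplus k\oplus(2\otimes2\otimes1)\oplus(1\otimes2\otimes2)$. Each summand carries a linear or quadratic semi-invariant. Its weight is a positive multiple of the projection of $\alpha_i$ orthogonal to the roots of $L$. Since $\lam$ is a positive combination of simple roots, it is a positive combination of these projections.

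So a rational $m$ at which none of the four semi-invariants vanishes is semistable, and likewise in $M_{-1}$. We have $L_m\cap Z(L)=1$. For $E_8$, Lemma \ref{l:oct} gives $L_m=G_2$, so $|K|\leqs fq^{14}\leqs e$. For $E_7$, the group $L_m$ embeds in a diagonal ${\rm PGL}_2$ in $L/Z(L)={\rm PGL}_2^3$, so $|K|\leqs fq^3\leqs e$.

For $X=E_6T_1$, let $\lam$ be the cocharacter $\omega_1^\vee+\omega_6^\vee$ of $E_6$, which is defined over $\F_q$ for both forms of $X$. Then $L=D_4T_3$ is a Levi subgroup of $\G$. The module $M$ is the sum of a $27$-dimensional module and its dual, so $M_1=V\oplus V'$ is as in Lemma \ref{l:oct}, and $M_{-1}=M_1^*$. The weight of the product of the two quadratic forms is trivial on $T_1$ and $\tau$-invariant, so it is a positive multiple of $\lam$. Thus non-singular vectors are semistable. Since $Z_0$ lies in the torus $Z(L)=T_3$, Lemma \ref{l:oct} gives $|K|\leqs 2f(q+1)^3q^3\leqs e$.
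\end{proof}

\begin{lem}\label{l:small}
We have $b(G)\leqs 4$ in all remaining cases with $G_0=E_8(q)$ or $E_7(q)$.
\end{lem}

\begin{proof}
We claim that $|H|\leqs q^{68}$ for $E_8(q)$ and $|H|\leqs\frac34q^{39}$ for $E_7(q)$. If $H$ is of type (I), exotic local or the Borovik subgroup, this follows from the lists in \cite{CST,LSS,LS03,LS04}. The largest cases are $X=G_2F_4<E_8$ and $\bH=A_1^3D_4.S_3<E_7$.

Let $H$ be almost simple of type (III). If its socle is of Lie type in characteristic $p$, then $|H|<12fq^{56}$ or $4fq^{30}$ respectively, by \cite[Theorem 8]{LS03} and \cite[Theorem 1.2]{LSh95}. Otherwise the socle is listed in \cite{LS99}. The only candidate violating the claim is ${\rm Fi}_{22}<E_7(2)$, which is not maximal by \cite{BBR}.

There are fewer than $2q^{58}$ long root elements in $E_8(q)$ and fewer than $2q^{34}$ in $E_7(q)$. All other classes of elements of prime order have size greater than $q^{92}$ or $q^{52}$ respectively. So \eqref{e:AB} gives
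\[
\widehat Q<2q^{58}e^{-4}+q^{-4}<1\quad\mbox{or}\quad\widehat Q<2q^{34}e^{-4}+(3/4)^4<1.\qedhere
\]
\end{proof}

\subsection{$G_0=E_6^\e(q)$ or $F_4(q)$}

The case $X=B_4$ was handled in Proposition \ref{p:f4}.

\begin{lem}
If $(\G,X)=(F_4,D_4)$, $(E_6,D_4T_2)$ or $(E_6,D_5T_1)$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
In the first two cases let $\lam=(2,1,1,0)$ be the cocharacter of $D_4$ with value $0$ on the central simple root and $1$ on the other three. It is defined over $\F_q$, and $L'=\SL(W)$ with $\dim W=2$.

For $F_4$, the module $M_1$ is a sum of three copies of $W$, one from each $8$-dimensional module, with weights
\[
(0,1,0,0),\quad(0,0,1,0),\quad\tfrac12(1,1,-1,\pm1),\quad\tfrac12(1,-1,1,\pm1).
\]
These have sum $\lam$ and they generate the root lattice. For $E_6$ there are two such triples of copies of $W$, with opposite $T_2$-weights. The twelve weights are the roots restricting to the six above. They also generate the root lattice, because their differences generate the kernel $\la\alpha_1-\alpha_6,\alpha_3-\alpha_5\ra$ of the restriction.

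Choose three distinct lines of $W$ that are permuted by $\s$ in the same way as the three $8$-dimensional modules. Choose a rational $m$ whose components in the $i$th module are nonzero vectors on the $i$th line. The product of the determinants of the pairs of components within each triple is a semi-invariant. It is nonzero at $m$, and its weight is the sum of the weights of $M_1$. So $m$ is semistable, and the same construction works in $M_{-1}$. An element of $L_m$ fixes three lines of $W$, so it lies in $Z(L)$. It therefore acts trivially on $M_1$, and so is trivial. Thus $|K|\leqs 12f\leqs e$.

For $X=D_5T_1=\bH$, take $\lam=\omega_1^\vee+\omega_6^\vee$. We may assume that the roots of $X$ are those of even degree. Then $L=D_4T_2$, and $M_1=V\oplus V'$ is as in Lemma \ref{l:oct} with $Z_0=1$. Non-singular vectors are semistable, as for $E_6T_1$. Hence $|K|\leqs 2f(q^3-q)\leqs q^4-q^2<e$.
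\end{proof}

\begin{lem}
If $G_0=E_6^\e(q)$ and $X=F_4$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
Take $\bH=X=C_{\G}(\tau)$ and $\lam=\omega_1^\vee+\omega_6^\vee$. Then $L=B_3T_1$ acts faithfully on the spin modules $M_{\pm1}$, and non-singular vectors are semistable. A rational non-singular $m$ has stabilizer $G_2$. Identify $M_{-1}$ with $\Oc$, and let $m'$ generate a subfield $\F_{q^2}$ of $\Oc(\F_q)$. Its stabilizer in $G_2(q)$ is $A={\rm SU}_3(q)$.

The proof of Proposition \ref{p:key} applies unchanged to the action of $X\times\la\tau\ra$ on $\G/X$. The element $\tau'=\tau\lam(-1)$ centralizes $L$ and acts trivially on $M_{\pm1}$. So we obtain a three-point stabilizer $K$ with
\[
K\cap\G_\s\la\tau\ra\leqs A\times\la\tau'\ra.
\]
We show that $K$ has a regular orbit on $\Omega$.

Regard the points of $\Omega$ as lines $\la y\ra$ in the $27$-dimensional module with $N(y)\ne0$. Let $W$ be the natural module for $A$. We can write $y=(y_0,y_1,y_2)$ as a triple of $3\times3$ matrices, according to the $A$-module decomposition $k^9\oplus W^3\oplus(W^*)^3$, with
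\[
N(y)=\det y_0+\det y_1+\det y_2-{\rm tr}(y_0y_1y_2).
\]
Suppose that a non-central $x\in A$ satisfies $xy=cy$. If $c\ne1$, then $y_0=0$ and $y_1,y_2$ are singular, so $N(y)=0$. Hence $c=1$. Now $[W,x]$ contains a nonzero isotropic vector. The corresponding group of transvections fixes $C_W(x)$ and $C_{W^*}(x)$ pointwise, so it fixes $y$.

Thus a point with a nontrivial stabilizer in $A$ is fixed by one of the $q^3+1$ root subgroups of $A$, or by $Z(A)$ when this group has order $3$. The long root elements of $G_0$ in $F_4(q)$ are exactly the long root elements of $F_4(q)$ \cite[Table A]{Law}. Comparing class sizes, their fixed point ratio is $1/(q^6+\e q^3+1)$.

The coset $A\tau'$ contains $i_2(A)+1$ involutions. Any element $x\in K\setminus\G_\s\la\tau\ra$ of prime order $r$ is a field or graph-field automorphism, and it induces a field automorphism of $F_4(q)$. So $|x^{G_0}\cap H|<2q^{52(1-1/r)}$ and $|x^{G_0}|>\frac16q^{78(1-1/r)}$, giving $\fpr(x)<12q^{-13}$. Since $|K|<2fq^8$, the proportion of points with a nontrivial stabilizer in $K$ is at most
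\[
\frac{q^3+1}{q^6+\e q^3+1}+\frac{i_2(A)+2}{e}+\frac{24f}{q^5},
\]
where the last term is absent if $f=1$. Here $i_2(A)=q^4-q^3+q^2$ for odd $q$, and $i_2(A)=(q^3+1)(q-1)$ for even $q$.

For $q=2$ the sum is $9/73+11/13<1$ if $\e=+$, and $20/57$ if $\e=-$. For $q\geqs3$ the middle term is at most $1-3/(10q)$, and the other two have sum less than $3/(10q)$.
\end{proof}

\begin{lem}
If $G_0=E_6^\e(q)$ or $F_4(q)$ and $H$ is of type {\rm (III)}, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
The possibilities for $H$ are listed in \cite{Cra}. We apply \eqref{e:AB}, and write $H_0=H\cap G_0$.

\smallskip\noindent\emph{Case 1. $G_0=E_6^\e(q)$, $q\geqs3$.} Here $|H\cap\G_\s|\leqs q^{16}$; the largest examples are ${}^2F_4(2)$ and, for $q=4$, ${\rm J}_3$. Nontrivial classes in $\G_\s$ have size greater than $\frac23q^{22}$, and the other classes have size greater than $q^{24}$. So $\widehat Q<\frac{27}{8}q^{-2}+(2f)^4q^{-8}<1$.

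\smallskip\noindent\emph{Case 2. $G_0=F_4(q)$, $q\geqs3$.} All nontrivial classes have size greater than $q^{16}$. Unless $H={}^3D_4(2).3$ and $q=p$, we have $|H|\leqs|3^3{:}\SL_3(3)|<3^{11}$, which suffices.

In the remaining case $|H|<3^{19}$, $i_2(H)<3^{11}$ and $i_3(H)<3^{14}$. Involutions contribute less than $3^{-4}$. The subgroups generated by long root elements contribute at most
\[
\frac{(q^4+1)(q^{12}-1)}{(p-1)e^4}<0.77.
\]
Other classes of elements of odd prime order have size greater than $q^{21}$, and greater than $q^{29}$ if they are semisimple. They contribute less than $3^{-7}+3^{-11}$ if $p=3$, and less than $3^{76}5^{-63}$ if $p\geqs5$. So $\widehat Q<1$.

\smallskip\noindent\emph{Case 3. $G_0=F_4(2)$.} Here $H_0={\rm L}_4(3).2_2$, whose involution classes have sizes $117$, $117$, $2106$, $5265$ and $10530$. By \cite[Table 1]{Cra}, $H_0$ is normalized by an automorphism interchanging the long and short root elements. So it contains at most $234$ root elements. Also $i_2(H)<2^{15}$, $i_3(H)<2^{17}$ and $|H_0|<2^{24}$. The classes of root elements, other involutions, elements of order $3$, and elements of order $5$ or $13$ have sizes greater than $2^{16}$, $2^{22}$, $2^{29}$ and $2^{39}$ respectively. So $\widehat Q<2^{-5}$.

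\smallskip\noindent\emph{Case 4. $G_0=E_6^\e(2)$.} Here $\e=-$, $G\leqs G_0.2$, and $H_0$ is ${\rm Fi}_{22}$ or its subgroup $\Omega_7(3)$. We use Atlas names for the classes of $G$, and lower case letters for those of ${\rm Fi}_{22}$. The classes $2a,2b,2c$ have sizes $3510$, $1216215$ and $36486450$. We need three facts about the fusion.

First, $|2A|=3968055$ and $e=57$, so only $2a$ can lie in $2A$. Second, $3d\subseteq 3C$, since the elements of $3d$ are cubes of elements of order $9$, and all such cubes in $G_0$ lie in $3C$.

Third, $2c\subseteq 2C$. To see this, note that an element of order $13$ in ${\rm Fi}_{22}$ has a $24$-dimensional commutator space on the $27$-dimensional module. An involution inverting it therefore has a commutator space of dimension at least $12$. The dimensions for $2A$ and $2B$ are $6$ and $10$ \cite{Law}, so this involution lies in $2C$. As $2C$-elements centralize no element of order $5$, it lies in neither $2a$ nor $2b$.

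We obtain the following values in \eqref{e:AB}:
\[
\begin{array}{c|cccccccc}
 & 2A & 2B & 2C & 2E & 3A & 3B,3C & \mbox{order }5,7 & \mbox{order }11,13\\ \hline
\log_2A & 12&21&26&26&29&32&41&46\\
\log_2B & 21&31&40&40&41&45&58&69
\end{array}
\]
These classes contribute less than $2^{-5}$ in total.

The only other relevant class is $2D$, of size $23113728$. The only class of outer involutions of ${\rm Fi}_{22}.2$ of size at most $|2D|/57$ has size $61776$, while $\Omega_7(3).2$ has $378+44226+265356=309960$ outer involutions. So $2D$ contributes at most $309960^4/23113728^3<3/4$, and $\widehat Q<1$.
\end{proof}

\subsection{$G_0={}^3D_4(q)$ or $G_2(q)$}

\begin{lem}
If $G_0={}^3D_4(q)$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
By \cite{Kl1}, only $\bH=X=G_2$ remains. Let $\lam$ have value $1$ on the short simple root and $0$ on the long one. Then $L={\rm GL}_2$, and $M_1$ and $M_{-1}$ are sums of two natural modules or of their duals. The determinant is a semi-invariant, so a pair of independent rational vectors is semistable, and it has trivial stabilizer in $L$. Thus $|K|\leqs3f\leqs e$.
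\end{proof}

\begin{lem}
If $G_0=G_2(q)$, then $b(G)\leqs 4$.
\end{lem}

\begin{proof}
By \cite{Coo,Kl2}, we may assume that $H_0=H\cap G_0$ is one of
\[
{\rm L}_2(13),\ \ 2^3.{\rm L}_3(2)\ (q=p\geqs 3),\ \ {\rm L}_2(8)\ (p\geqs5),\ \ G_2(2)\ (q=p\geqs5),\ \ {\rm J}_1\ (q=11),\ \ {\rm J}_2\ (q=4).
\]
If $H_0={\rm J}_2$, then $H$ acts primitively on a suborbit of length $315$, with base size $3$ by \cite{BOW}. So $b(G)\leqs 4$.

In the other cases we use \eqref{e:AB}. Every class of elements of prime order has size greater than $(q-1)q^5$. Its size is greater than $q^7$ unless it consists of root elements or of semisimple elements of order $3$. In the first three cases with $q\geqs5$, the group $H$ has fewer than $1000$ elements of prime order, and the first bound suffices. It also suffices for $G_2(2)$ when $q\geqs7$, as this group has $2771$ elements of prime order.

For $(H_0,q)=({\rm L}_2(13),4)$, $(G_2(2),5)$ and $({\rm J}_1,11)$, let $A_1$ be the number of elements of order $3$ or $p$ in $H_0$, and let $A_2$ bound the number of elements of prime order in $H$. We can take $(A_1,A_2)=(273,987)$, $(728,2771)$ and $(21812,175560)$. In each case
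\[
\widehat Q<A_1^4(q-1)^{-3}q^{-15}+A_2^4q^{-21}<\tfrac12.
\]

Finally let $q=3$. Every element of order $3$ in $H$ lies in a Frobenius group $7{:}3$ or $13{:}3$, which is generated by two of its conjugates. Two conjugate root elements of $G_2(3)$ generate a $3$-group or $\SL_2(3)$, so $H$ contains no root elements. Now $H_0$ has at most $315$ elements of order $2$ or $3$ and at most $636$ of larger prime order, and $H\setminus H_0$ contains at most $224$ involutions. The corresponding classes have sizes greater than $2\cdot3^7$, $3^{11}$ and $3^7$. Again $\widehat Q<\frac12$.
\end{proof}

Thus $b(G)\leqs 4$ in every non-parabolic action. Together with Section \ref{s:par} and \cite[Remark 2]{Bur18}, this proves Theorem \ref{t:main}.

\subsection{Proofs of Corollaries \ref{c:np} and \ref{c:sub}}

The bound in Corollary \ref{c:np} has just been proved. For $F_4(q)$ on the cosets of $B_4(q)$ we have $|\Omega|=q^8(q^8+q^4+1)$, so $|\Omega|^3<|G|$ and $b(G)=4$.

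For Corollary \ref{c:sub} we may replace $G$ by $G_0H$. Then $H$ lies in a core-free maximal subgroup of $G$. By Theorem \ref{t:main} and \cite[Theorem 1]{Bur18}, four conjugates of this maximal subgroup intersect trivially unless it is one of the parabolic subgroups in the statement. \qed

\end{document}
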